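\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\hG}{\hat G}
\newcommand{\hM}{\hat M}
\newcommand{\LG}{{}^L G}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
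\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\CT}{CT}
\newcommand{\cInd}{\operatorname{c-Ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On $l$-adic families of generic representations of quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-split reductive group over a local field of residue characteristic $p$, and let $l\neq p$ exceed a bound that depends only on the $L$-group. We prove a lifting theorem for the Fargues--Scholze correspondence. Suppose that a generic mod $l$ representation of a Levi subgroup has irreducible parameter. Then the invariant functions on the whole component of the moduli space of $l$-adic parameters through this point are exactly the elements of the integral Bernstein center that are constant on packets. There is no condition on $p$, and $l$ need not be banal. For such $l$, the local Langlands correspondence in families therefore follows from the bijectivity of the correspondence on generic representations in characteristic zero.
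\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let $l\neq p$ be a prime. Langlands parameters for $F$ vary in $l$-adic families, and so do smooth representations of reductive groups over $F$. One expects the local Langlands correspondence to match the two kinds of families. Helm \cite{H} proved this for deformations of supercuspidal representations of $\GL_2(F)$. For $\GL_n(F)$ the general statement was conjectured by Emerton and Helm \cite{EH} and proved by Helm and Moss \cite{HM}, using types and a converse theorem.

For a quasi-split group $G$ the expected statement is due to Dat, Helm, Kurinczuk and Moss \cite{DHKM3}. Let $R$ be the ring of invariant functions on the moduli space of parameters over $W(\overline{\mathbb F}_l)$, and let $\cW$ be a Gelfand--Graev representation. Their conjecture predicts an isomorphism $R\cong\End(\cW)$. Fargues and Scholze \cite{FS} provide a candidate, by constructing a map from $R$ to the integral Bernstein center $\fZ$. In \cite{DHKM3} the conjecture is deduced from the characteristic zero correspondence after inverting an integer divisible by all non-banal primes. At non-banal primes, Girsch and Kurinczuk \cite{GK} have constructed the transfer from classical groups to $\GL_n$ in families, and Zhu \cite{Z} treats unipotent representations of unramified groups.

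The difficulty at a non-banal prime is that $R$ is far from normal, so a bijection on points says little about the ring. One has to show that every congruence between parameters is matched by a congruence between representations. Concretely, $R/lR$ must act faithfully, nilpotents included.

We prove this for an arbitrary quasi-split $G$, provided $l$ exceeds a constant $l_0$ that depends only on the $L$-group, and not on $F$ or $p$. The result has the shape of an automorphy lifting theorem. Let $\sigma$ be a generic irreducible mod $l$ representation of a Levi subgroup whose parameter is irreducible, and let $\cc$ be the connected component of $\Spec R$ containing that parameter. Theorem \ref{thm:main} states that:
\begin{itemize}
\item $R_\cc/lR_\cc$ acts faithfully on $\cW/l\cW$;
\item $R_\cc$ is isomorphic to the ring of those elements of $\fZ_\cc$ whose value on a characteristic zero representation depends only on its parameter;
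\item every characteristic zero point of $\cc$ is the parameter of a generic representation, and $R_\cc\cong\End(\cW_\cc)$ if this representation is always unique.
\end{itemize}
In particular, for $l\geq l_0$ the $l$-adic conjecture of \cite{DHKM3} follows from a statement about sets of representations in characteristic zero (Corollary \ref{cor:llif}). No types, gamma factors or formal degrees enter.

This falls short of the full conjecture in two ways. We do not prove the characteristic zero bijection, and we say nothing about primes below $l_0$. The constant $l_0$ comes from a Noetherian induction and is not computed.

The proof rests on a connection. The endomorphisms of $\cW/l\cW$ spread out to a complex $\cE$ on the stack of parameters, and we show that the Atiyah class of $\cE$ vanishes. In characteristic $l$ a connection trivializes a complex only to order less than $l$, whereas the nilpotents of $R/lR$ can have arbitrarily large order. We get around this by showing that the Koszul homology classes attached to invariant functions are visible to an order that is bounded independently of $F$ and $l$.

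The geometric ideas have precedents on algebraic curves. The degree two class that we use is the generator of the derived Satake category \cite{BF}. Its relation to singular support is due to Arinkin and Gaitsgory \cite{AG}, and its vanishing on Whittaker objects is their temperedness (see \cite{FR}). Commutator relations like Proposition \ref{prop:comm} occur in the work of Liu and Wang \cite{L,Wa}. Bando \cite{Ba} proves derived Satake on the Fargues--Fontaine curve and announces, with Koshikawa, an enhancement of the spectral action with $\overline{\mathbb Q}_l$-coefficients. Lemma \ref{lem:cs} is an analogue of the quasi-minuscule case of the geometric Casselman--Shalika formula \cite{FGV,NP,ILZ}. We prove the mod $l$ statements that we need directly.

The paper is organized as follows. Section \ref{sec:conn} contains two lemmas of commutative algebra. In section \ref{sec:galois} we apply them to the space of parameters and obtain a criterion for faithfulness. Section \ref{sec:bun} realizes the Atiyah class by Chern classes on Hecke stacks. In section \ref{sec:gg} we check that the Gelfand--Graev representation satisfies the criterion, and section \ref{sec:main} deduces the main theorem.

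\section{Connections and Koszul homology}\label{sec:conn}

Put $k=\overline{\mathbb F}_l$. A complex $M$ on a $k$-scheme or stack with cotangent complex $\LL$ has an Atiyah class $\at_M:M\to M\otimes\LL[1]$. It is natural in $M$ and compatible with pullback.

We will use the following description. Let $b$ be a regular sequence in a local ring $\OO$ of a smooth variety. Replace $\OO/(b)$ by the Koszul algebra $A=\Kos(b;\OO)$, and replace $M$ by a semifree dg $A$-module. Then $\Omega_A$ represents $\LL$, and $\at_M$ is the commutator of the differential with any connection $M\to M\otimes_A\Omega_A$. Thus $\at_M=0$ exactly when $M$ has a connection that commutes with the differential. We call this a \emph{dg connection}; it need not be integrable. Dg connections pull back along maps of commutative dg algebras.

\begin{lemma}\label{lem:euler}
Let $A$ be a commutative dg $k$-algebra with an additional grading $A=\bigoplus_{0\leq i<l}A_i$ preserved by the differential. Let $M$ be a semifree $A$-module with a dg connection. Then $M\cong A\otimes_{A_0}(M/A_{>0}M)$.
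\end{lemma}
\begin{proof}
Contract the connection with the derivation that is multiplication by $i$ on $A_i$. This gives a chain map $e:M\to A_{>0}M$ with $e(am)=iam+ae(m)$ for $a\in A_i$. It acts on $A_{\geq i}M/A_{>i}M$ by the scalar $i$, and these scalars are distinct in $k$. Hence $\ker e$ is a dg $A_0$-submodule that maps isomorphically to $M/A_{>0}M$. The map $A\otimes_{A_0}\ker e\to M$ is an isomorphism on associated graded modules.
\end{proof}

The next lemma is a uniform version of the Krull intersection theorem for invariant classes. We use two results of Franjou and van der Kallen \cite{FvdK}. If a split reductive group over $\ZZ$ acts on a finitely generated commutative ring, then the invariants are finitely generated, and the higher cohomology vanishes after inverting a positive integer. Passing to square zero extensions gives the same statements for finite equivariant modules.

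\begin{lemma}\label{lem:uniform}
Let $S$ be a scheme of finite type over $\ZZ$. Let $H$ be a smooth affine $S$-group with connected fibers, acting on an affine $S$-scheme $Y$ of finite type. Fix a section $y$ of $Y$, a closed invariant subscheme $Y_0\subset Y$, and a bounded complex $K$ of equivariant vector bundles on $Y$. There is an integer $j$ with the following property.

Let $s$ be a geometric point of $S$ of characteristic greater than $j$, such that $H_s$ is reductive and $\OO(Y_{0,s})^{H_s}$ is finite dimensional. Let $c\in H_*(K_s)$ be an invariant class that is killed by the ideal of $Y_{0,s}$ and has nonzero germ at $y$. Then $c$ has nonzero image in $H_*(K_s/\mm_y^jK_s)$.
\end{lemma}
\begin{proof}
By Noetherian induction it suffices to treat a dense open subset of an integral $S$, and we may pass to a generically finite cover. We may assume that the generic point $\eta$ has characteristic zero and that points $s$ as in the statement are dense. Then $H_\eta$ is reductive, since a unipotent radical would spread out. So we may take $S=\Spec D$ with $D$ regular, and $H$ split reductive.

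Let $M\subset H_*(K)$ be the submodule killed by the ideal of $Y_0$. After shrinking $S$, it is flat over $D$ and its formation commutes with base change. By \cite{FvdK} and generic freeness we may also assume that $H^{>0}(H,M)=0$ and that $M^H$ is free over $D$. The Hochschild complex then shows that the formation of $M^H$ commutes with passage to fibers. Looking at one of the points $s$, we see that $M^H$ has finite rank.

The kernels of the maps $M^H_\eta\to H_*(K_\eta/\mm_y^jK_\eta)$ decrease with $j$. By the Artin--Rees lemma their intersection is the space $M'$ of classes with zero germ at $y$. Choose $j$ such that the kernel equals $M'$.

Now shrink $S$ again. We can arrange that $M'$ comes from a direct summand of $M^H$ that is killed by a function equal to $1$ along $y$. We can also arrange that $H_*(K/\mm_y^jK)$ commutes with base change, and that $M^H/M'$ injects into it with flat cokernel. In every fiber, an invariant class that dies modulo $\mm_y^j$ then lies in $M'$, and so has zero germ.
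\end{proof}

\section{Representations of $W_F$}\label{sec:galois}

Let $q$ be the order of the residue field of $F$, and let $G$ be a quasi-split connected reductive group over $F$. Write $E$ for its splitting field, $Q=\mathrm{Gal}(E/F)$, and $\LG=\hG\rtimes Q$. Fix an embedding $\LG\subset\GL_n$ over $\ZZ$. \emph{From now on $l\neq p$ is larger than a constant $l_0$ that depends only on the group scheme $\LG$.} We will enlarge $l_0$ finitely many times. To begin with, $l$ is odd and divides neither $|Q|$ nor $|\pi_1(\hG)_{\mathrm{tors}}|$. Put $\Lambda=W(k)$, fix $\sqrt q\in\Lambda$, and let $C$ be an algebraic closure of the fraction field of $\Lambda$.

Let $X_\Lambda$ be the scheme of parameters $W_F\to\LG$, and let $R=\OO(X_\Lambda)^{\hG}$. We use the following facts from \cite[\S\S4, 6]{DHKM1} and \cite[\S2]{DHKM2}.
\begin{itemize}
\item $X_\Lambda$ is a disjoint union of reduced affine schemes, each a flat local complete intersection of relative dimension $\dim\hG$. The closed orbits in a geometric fiber are those of the semisimple parameters.
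\item Each connected component $\cc=\Spec R_\cc$ of the quotient is of finite type, with normal generic fiber and nonempty connected special fiber.
\item On each component, evaluation at a Frobenius element induces a finite map of quotients. So does the inclusion of a Levi subgroup.
\end{itemize}
By a component of $\Spec R$ we always mean such a $\cc$. A parameter is \emph{irreducible} if it factors through no proper parabolic subgroup.

Let $I^l$ be the maximal closed subgroup of inertia of pro-order prime to $l$. Choose a Frobenius element $\Fr$ and a generator $\tau$ of a pro-$l$ complement to $I^l$ in inertia, with $\Fr\tau\Fr^{-1}=\tau^q$.

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item A semisimple parameter $\phi$ over $k$ has $\phi(\tau)=1$.
\item If $\phi$ is irreducible, its centralizer is linearly reductive.
\item The $k$-points of a component $\cc$ are the images of the unramified twists of a single irreducible parameter of a standard Levi subgroup.
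\end{enumerate}
\end{lemma}
\begin{proof}
(1) The finite group $\phi(I^l)$ has order prime to $l$, so Jordan's theorem applies to it. It therefore has a characteristic abelian subgroup of index bounded in terms of $n$. The element $\phi(\tau)$ has $l$-power order and permutes the at most $n$ characters of this subgroup that occur in $k^n$. As $l$ is large, it acts trivially on the subgroup and on the quotient. By coprimality it centralizes $\phi(I^l)$. So it generates a normal unipotent subgroup of the image of $\phi$, and such a subgroup is trivial \cite{BMR}.

(2) The centralizer is the intersection of $\hG$ with a linear space of matrices. Such intersections form a family of finite type over $\ZZ$, so the centralizer is smooth for large $l$. By the Borel--Tits theorem it contains no nontrivial unipotent element. Hence it is linearly reductive.

(3) A semisimple parameter is irreducible in a Levi subgroup that is unique up to conjugacy, so the sets of twists partition the $k$-points. Each is connected, and is closed by the finiteness recalled above. In the space of parameters for $M$, the conjugates of the twists of an irreducible parameter form a subset of dimension $\dim\hM$. This subset is dense in an irreducible component. So only finitely many sets of twists meet $\cc$, and the claim follows from the connectedness of the special fiber.
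\end{proof}

Let $X$ be the open and closed subscheme of $X_\Lambda\otimes k$ on which a fixed open subgroup of wild inertia, normal in $W_F$, acts trivially. Let $R_0$ be a polynomial ring over $k$ in $2n$ variables. We map it to $\OO(X)^{\hG}$ by the coefficients of the characteristic polynomials of $\tau$ and $\Fr$. The following is our criterion for faithfulness.

\begin{prop}\label{prop:criterion}
Let $u:\OO_X\to\cE$ be a map in $D(X)$, and let $f\in\OO(X)^{\hG}$ be nonzero. Suppose that:
\begin{enumerate}
\item $\at_\cE=0$, and
\item $u$ is nonzero on the derived fiber at every semisimple point in the support of $f$.
\end{enumerate}
Then the composite $R_0f\to\OO(X)\to R\Gamma(X,\cE)$ is nonzero in $D(R_0)$.
\end{prop}
\begin{proof}
We first attach a Koszul class to $f$. Replacing $f$ by a multiple, we may assume that $R_0f\cong R_0/\mathfrak p$ for a prime $\mathfrak p$. Choose $t_1,\dots,t_r\in R_0$ giving a transcendence basis modulo $\mathfrak p$. By generic freeness \cite[Lemma 8.1]{HR}, the module $\OO(X)/R_0f$ is flat over a dense open subset of $\Spec k[t_1,\dots,t_r]$. Choose a smooth closed point of $V(\mathfrak p)$ above this subset, and let $a=(a_1,\dots,a_{2n})$ be the variables of $R_0$ minus their values there.

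The $(a)$-depth of $R_0f$ is $r$, and that of $\OO(X)/R_0f$ is at least $r$. So $H_{2n-r}(a;R_0f)$ is nonzero and injects into $H_{2n-r}(a;\OO(X))$. Let $c$ be a nonzero class in its image. It suffices to show that $c$ survives in the Koszul homology of $\cE$. As $c$ is $\hG$-invariant, its support contains a closed orbit. Let $y=\phi$ be a point of this orbit. It is semisimple and lies in the support of $f$.

We next pass to a slice at $y$. Let $H$ be the identity component of the centralizer of $\phi(I^l)$ in $\hG$. It is smooth and reductive. Let $H$ act by conjugation on
$$Y=H\times H\phi(\Fr),$$
and write $(s,\Phi)$ for a point of $Y$. By Lemma \ref{lem:ss}, $\phi$ gives the point $y=(1,\phi(\Fr))$. In the subscheme $\Phi s\Phi^{-1}=s^q$, let $Z$ be the open and closed part where $s$ is unipotent. Its points are parameters that agree with $\phi$ on $I^l$. Homomorphisms from a finite group of order prime to $l$ are rigid, so $[Z/H]\to[X/\hG]$ is \'etale. Thus $\dim Z=\dim H$, and $c$ restricts to an $H$-invariant class in $H_*(a;\OO(Z))$ with nonzero germ at $y$.

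For $l>n^2$ the $H$-module $\mathfrak{gl}_n$ is semisimple \cite{J2}. Choose an equivariant projection $\pr:\mathfrak{gl}_n\to\Lie H$, and put
$$b=\pr(\Phi s\Phi^{-1}s^{-q}-1):Y\to\Lie H.$$
The map $h\mapsto\pr(h-1)$ is \'etale at $1$. So $Z$ is open and closed in the zero scheme of $b$, and $b$ is a regular sequence along $Z$. We may therefore regard $c$ as an invariant class in the homology of $K=\Kos(a,b;\OO(Y))$. It is killed by the ideal of $Y_0=Z\cap V(a)$. The ring $\OO(Y_0)^H$ is finite dimensional, because evaluation at $\Fr$ is finite on the quotient.

The essential point is that $K$ lies in a bounded family, although $Z$ does not. By the Cayley--Hamilton theorem, $(s-1)^n$ is a combination of the $a_i$ whose coefficients are polynomials in $s$. Define $b'$ in the same way as $b$, but with $s^{-q}$ replaced by $\sum_{i<n}\binom{-q}{i}(s-1)^i$. Then $b-b'=\sum a_ih_i$ for equivariant maps $h_i:Y\to\Lie H$. Hence $K\cong\Kos(a,b';\OO(Y))$ equivariantly. The same truncation gives equations for $Y_0$.

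The data $(H,Y,Y_0,y,K)$ are thus determined, through equations of bounded degree, by $n^2$ matrices with the same linear span as $\phi(I^l)$, the matrix $\phi(\Fr)$, the map $\pr$, and the binomial coefficients. After stratifying the space of these choices, they form a geometric fiber of one family as in Lemma \ref{lem:uniform}. This family depends only on $\LG$. So there is a $j$ depending only on $\LG$ such that $c$ is nonzero in $H_*(K/\mm_y^jK)$. We require $l_0>j+\dim\hG$.

Finally we use the connection. Let $\overline\OO$ be the quotient of $\OO_{Y,y}$ by the $j$th powers of the ideals of $s=1$ and of $\Phi=\phi(\Fr)$. Put $A=\Kos(b;\overline\OO)$. Then $c$ is nonzero in $H_*(a;A)$.

Since $j<l$, over $\overline\OO$ we can write $s=\exp(x)$ with $x\in\Lie H$. This identifies $\overline\OO$ with $k[x]/(x)^j\otimes k[z]/(z)^j$, where $z$ denotes coordinates for $\Phi$. The truncated series $\pr(\exp(x')\exp(-x'')-1)$ vanishes for $x'=x''$ and has linear term $x'-x''$. Therefore $b$ differs from $\Ad(\Phi)x-qx$ by an invertible matrix over $\overline\OO$, and
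$$A\cong\Kos(\Ad(\Phi)x-qx;\overline\OO).$$
Give $x$ and the Koszul generators weight one, and $z$ weight zero. All weights of $A$ are less than $l$. The same holds for the usual grading of $A_0=k[z]/(z)^j$.

By hypothesis (1), the pullback $M$ of $\cE$ to $A$ has a dg connection. Two applications of Lemma \ref{lem:euler} give $M\cong A\otimes_k\cE_y$. By hypothesis (2) there is a chain map $\cE_y\to k$ taking $u$ to $1$. The resulting composite $A\to M\to A$ is multiplication by a unit. So $u:A\to M$ is split injective, and $c$ survives in $H_*(a;M)$. It must then survive in the Koszul homology of $\cE$.
\end{proof}

\section{Sheaves on $\Bun_G$}\label{sec:bun}

We now turn to the geometry that produces the connection. All sheaves have coefficients in $k$, and all derived categories are stable $\infty$-categories. Write $\Div$ for the space $\Div^1$ of \cite{FS}, and $\Div_E$ for its finite \'etale cover attached to $E$. We recall what we need from \cite[Chapters VI, IX, X]{FS}.

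For a finite set $I$, a representation $V$ of $(\LG)^I$ gives a universally locally acyclic, relatively perverse sheaf $S_V$ on the local Hecke stack $\Hck^I$ over $\Div^I$. The functor $V\mapsto S_V$ is fully faithful, takes tensor products to convolutions, and is functorial in $I$. Over $\Div_E$ the same holds for representations of $\hG^I$. The kernel $S_V$ defines a Hecke functor $T_V$ from $D(\Bun_G)$ to the $W_F^I$-equivariant objects, which form a full subcategory of $D(\Bun_G\times\Div^I)$.

Put $\cX=[X/\hG]$. The Hecke functors extend to the spectral action $(K,\cF)\mapsto K*\cF$ of $\Perf(\cX)$ on the direct factor $\cD$ of $D(\Bun_G)$ cut out by $X$. Invariant functions act through excursion operators. We extend the action to $\IndPerf(\cX)$ by colimits.

Let $\Gamma$ be the finitely generated dense subgroup of the quotient of $W_F$ that is used to define $X$. By \cite[\S X.3 and Theorem VIII.5.1]{FS}, $\Perf(\cX)$ is the colimit of the categories $\Perf(B\hG^I)$ over finite sets $I$ with a map to $B\Gamma$. We use this in the following form.
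\begin{quote}
$(*)$ Exact $k$-linear functors from $\Perf(\cX)$ to an idempotent complete stable category $\mathcal C$ are equivalent to systems of exact $\Rep(Q^I)$-linear functors $\Rep((\LG)^I)\to\mathcal C^{B\Gamma^I}$, functorial in $I$. This equivalence includes natural transformations and homotopies between them.
\end{quote}
If $\Gamma$ is replaced by a free group on $m$ elements of $W_F$, the same holds for the subcategory of $\Perf([\hG^m/\hG])$ generated by representations of $\hG$.

The space $\Div$ is proper and cohomologically smooth. Let $k(1)$ be the local system on it given by the roots of unity of the untilt. By purity on the curve, the localized first Chern class of $\OO(\Delta)$ identifies $\Delta^!k$ with $k(-1)[-2]$, where $\Delta$ is the diagonal. We call it the cycle class $[\Delta]$. It identifies the dualizing complex of $\Div$ with $k(1)[2]$, and the trace map gives integration over $\Div$.

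Let $U\in\Rep(\LG)$, and consider a morphism
$$\xi:S_{\mathbf 1}\to S_U(1)[2]$$
on the Hecke stack with one leg $x$. For $V\in\Rep((\LG)^I)$, fusion identifies both $S_U\star S_V$ and $S_V\star S_U$ with $S_{V\boxtimes U}$. On $\Hck^{I\sqcup\{x\}}$ we can therefore form the commutator
$$[\xi,V]=\xi\star\mathrm{id}-\mathrm{id}\star\xi:\ S_V\to S_{V\boxtimes U}(1)[2].$$
Let $\Delta_i$ be the locus where $x$ equals the $i$th leg. A map $\rho:U^\vee\to\hg=\Lie\hG$ and the action of the $i$th copy of $\hg$ define a map $\rho_i:V\to V\otimes U$, where the $i$th copy of $\LG$ acts on $U$.

\begin{prop}\label{prop:comm}
There is an equivariant map $\rho=\rho(\xi):U^\vee\to\hg$ and a homotopy
$$[\xi,V]\simeq\sum_{i\in I}[\Delta_i]\circ\rho_i$$
that is functorial in $I$ and $V$. The same is true over $\Div_E$.
\end{prop}
\begin{proof}
Put $D=\bigcup\Delta_i$. Away from $D$ the Hecke stack is $\Hck^I\times\Hck^{\{x\}}$, and both convolutions are the external product. This gives a null-homotopy of $[\xi,V]$ away from $D$, functorial in $I$ and $V$. So $[\xi,V]$ lifts to a morphism with support in $D$.

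We compute the space of such morphisms. Stratify $D$ by partial diagonals, and let $\iota$ be a stratum of codimension $e\geq1$. Local acyclicity gives
$$\iota^!S_{V'\boxtimes U}\cong\iota^*S_{V'\boxtimes U}(-e)[-2e],$$
as in the proof of \cite[VI.9.3]{FS}. Relatively perverse sheaves have no negative Ext groups. Hence the stratum contributes to $\RHom_D(S_V,S_{V'\boxtimes U}(1)[2])$ only in degrees at least $2e-2$. The space of morphisms with support is therefore \emph{discrete}. Only the strata with $e=1$ contribute to it, and they identify it with $\bigoplus_i\Hom(V,V'\otimes U)$, with $U$ in the $i$th place.

We conclude that $[\xi,V]=\sum[\Delta_i]\circ r_{i,V}$, as morphisms with support, for unique maps $r_{i,V}:V\to V\otimes U$. Write $r_V$ when $I$ is a point. If $V$ is an external product, factorization along the open stratum of $\Delta_i$ shows that $r_{i,V}$ is $r$ applied to the $i$th factor. Restricting from two legs to one gives
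$$r_{V\otimes V'}=r_V\otimes1+1\otimes r_{V'}.$$
So $r$ is a $U$-valued derivation of the fiber functor. It is thus given by an invariant element of $\hg\otimes U$, which is $\rho$. By naturality $r_{i,V}=\rho_i$ for all $V$.

Both sides of the formula are now families of morphisms with support, functorial in $I$ and $V$. The space of such families is a limit of discrete spaces. Two families that agree on each object are therefore equal.
\end{proof}

We next construct enough classes $\xi$. Fix a Borel subgroup $B=TN$ of $G$. We work over $\Div_E$, where the Hecke stack is that of a split group. Let $\theta$ be either zero or the dominant short coroot of a simple factor. Let $\chi$ be a character of the Levi subgroup centralizing $\theta$. As $l$ is large, the Weyl module $V_\theta$ of $\hG$ is irreducible. Write $S_\theta$ for its Satake sheaf.

A modification of type exactly $\theta$ determines a parabolic reduction of the fiber at $x$ of the \emph{source} bundle. Applying $\chi$ gives a line bundle on the open stratum. Let $c_1(\chi)$ be its Chern class.

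\begin{lemma}\label{lem:h}
Multiplication by $c_1(\chi)$ extends uniquely to a morphism $h_{\theta,\chi}:S_\theta\to S_\theta(1)[2]$. Let $\xi_{\theta,\chi}$ be the adjoint morphism, with $U=\End(V_\theta)$. Then the image of $\rho(\xi_{\theta,\chi})$ contains the element $\chi$ of $X^*(T)\otimes k=\Lie\hat T$.
\end{lemma}
\begin{proof}
For $\theta=0$ there is nothing to extend. Otherwise the complement of the open stratum is the base point $i$. There is no $\Hom$ or $\Ext^1$ between $V_\theta$ and the trivial representation, in either direction. So $i^*S_\theta$ lies in degrees $\leq-2$, and $i^!S_\theta$ lies in degrees $\geq2$. The groups $\Ext^m(i^*S_\theta,i^!S_\theta(1))$ therefore vanish for $m\leq3$. This gives existence and uniqueness.

Take $V$ to be a Weyl module $V_\lambda$, with leg $x'$. By Proposition \ref{prop:comm}, the commutator of $h_{\theta,\chi}$ with $S_V$ is $[\Delta]$ times the endomorphism of $V_\theta\otimes V_\lambda$ given by $\rho\in\End(V_\theta)\otimes\hg$. Let $w\in\End(V_\theta)^\vee$ be the matrix coefficient of the highest weight line. It has weight zero, so $\rho(w)\in\Lie\hat T$. The endomorphism acts on the line of weight $\theta+\lambda$ by $\langle\rho(w),\lambda\rangle$.

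We can compute this scalar along the section of the Hecke stack that modifies the trivial $T$-bundle by $\theta$ at $x$ and by $\lambda$ at $x'$. Along this section the sheaf has rank one, and both convolution maps have a single point in each fiber. The two terms of the commutator are the Chern classes of the fibers at $x$ of $\OO$ and of $\OO(\pm\langle\chi,\lambda\rangle x')$, identified in the obvious way for $x\neq x'$. Their difference, as a class with support, is $\pm\langle\chi,\lambda\rangle[\Delta]$. The sign does not depend on $\lambda$. Hence $\rho(w)=\pm\chi$.
\end{proof}

For $\theta=0$, let $\chi$ run through a basis of the characters of $G_E$. For $\theta\neq0$, let $\chi$ be the root whose coroot is $\theta$. As $l$ is large, these elements generate $\hg$ as a $\hG$-module, and the modules $\End(V_\theta)$ are semisimple. So the sum of the maps $\rho(\xi_{\theta,\chi})$ has an equivariant section.

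Composing $\bigoplus\xi_{\theta,\chi}$ with the dual of this section gives a class with $U=\hg^\vee$ and $\rho=\mathrm{id}$. Taking its trace from $\Div_E$ to $\Div$ and dividing by $|Q|$, we obtain
\begin{equation}\label{eq:xi}
\xi:S_{\mathbf 1}\to S_{\hg^\vee}(1)[2],\qquad\rho(\xi)=\mathrm{id}.
\end{equation}
Since $Q$ permutes the classes of Lemma \ref{lem:h}, the pullback of $\xi$ to $\Div_E$ is a sum of images of classes $\xi_{\theta,\chi}$ under maps of representations.

Let $\LL$ now be the cotangent complex of $\cX$, which is perfect. The cotangent complex of $B\LG$ is $\hg^\vee[-1]$. So the universal parameter gives a $\Gamma$-equivariant map
$$\kappa:\hg^\vee\to\LL[1],$$
with trivial action on the target. On a classifying stack, the Atiyah class of a representation is the action of the Lie algebra. Functoriality of the Atiyah class then shows that for $V\in\Rep((\LG)^I)$, the class $\at_V$ on $\cX$ is the composite
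\begin{equation}\label{eq:at}
V\longrightarrow\bigoplus_{i\in I}V\otimes\hg^\vee\stackrel{\kappa}{\longrightarrow}V\otimes\LL[1].
\end{equation}
This identification is $\Gamma^I$-equivariant and functorial in $I$.

Let $\cF\in\cD$ be compact. The group $\Gamma$ has the same cohomology with smooth $k$-coefficients as the quotient of $W_F$ in which it is dense. So $\kappa$ gives a $W_F$-equivariant map $T_{\hg^\vee}\cF\to\LL[1]*\cF$, that is, a morphism on $\Bun_G\times\Div$. Compose it with the map $\cF\to T_{\hg^\vee}\cF(1)[2]$ induced by \eqref{eq:xi}, and integrate over $\Div$. This defines a natural transformation
$$\alpha_\cF:\cF\to\LL[1]*\cF,$$
which we extend to $\cD$ by colimits. It satisfies a Leibniz rule.

\begin{thm}\label{thm:leibniz}
For $K\in\IndPerf(\cX)$ and $\cF\in\cD$ we have, naturally in both,
$$\alpha_{K*\cF}=\at_K*\cF+K*\alpha_\cF.$$
\end{thm}
\begin{proof}
We may assume that $K$ is perfect and $\cF$ is compact. By $(*)$ it suffices to give a $\Gamma^I$-equivariant homotopy for $K=V\in\Rep((\LG)^I)$, functorially in $I$ and $V$.

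Hecke functors commute with integration over a separate leg. So both $\alpha_{V*\cF}$ and $V*\alpha_\cF$ arise from a morphism
$$T_V\cF\to T_{V\boxtimes\hg^\vee}\cF(1)[2]$$
on $\Bun_G\times\Div^{I\sqcup\{x\}}$, by composing with $\kappa$ and integrating over $x$. For the first this morphism is induced by $\xi\star\mathrm{id}$, and for the second by $\mathrm{id}\star\xi$. By Proposition \ref{prop:comm} the difference is induced by $\sum_i[\Delta_i]\circ\rho_i$, with $\rho=\mathrm{id}$.

The divisor $\Delta_i$ is a section of the projection that forgets $x$. Integration against its cycle class is therefore restriction to $\Delta_i$. The difference is thus the action on $\cF$ of \eqref{eq:at}, which is $\at_V$. The homotopy of Proposition \ref{prop:comm} is functorial in $I$ and $V$, and the trace maps commute with base change in $\Div^I$. This gives the required functoriality.
\end{proof}

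\section{The Gelfand--Graev representation}\label{sec:gg}

Fix a nondegenerate character $\psi:N(F)\to\Lambda^\times$, and put $\cW=\cInd_{N(F)}^{G(F)}\psi$. For a standard parabolic subgroup $P$ with Levi subgroup $M$, the Jacquet module $r_P\cW$ is a Gelfand--Graev representation of $M(F)$ (\cite{BH}, \cite{DHKM3}). We call an irreducible representation of $M(F)$ \emph{generic} if it is a quotient of $r_P\cW$ after extension of scalars. This property is preserved by unramified twists.

Let $\cW'$ be a direct summand of $\cW\otimes k$ that lies in $\cD$. Here we extend representations by zero from the open substack $BG(F)$ of $\Bun_G$. Let $\cE\in\IndPerf(\cX)$ be the internal endomorphism algebra of $\cW'$, defined by
$$\RHom(K,\cE)=\RHom(K*\cW',\cW').$$
Write $u:\OO\to\cE$ for its unit. We will check the two hypotheses of Proposition \ref{prop:criterion} for the pullback of $\cE$ to $X$.

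\begin{lemma}\label{lem:cs}
Each $h_{\theta,\chi}$ induces the zero map on $T_{V_\theta}(\cW\otimes k)$, as a morphism on $\Bun_G\times\Div_E$.
\end{lemma}
\begin{proof}
Let $\beta:[N(F)\backslash\Gr_{\leq\theta}]\to\Bun_G\times\Div_E$ be given by modifying the trivial bundle. Then $T_{V_\theta}(\cW\otimes k)=\beta_!(\psi\otimes S_\theta)$. Stratify $\Gr_{\leq\theta}$ by the semi-infinite orbits $\Sigma^\nu=LN\cdot t^\nu$. Here $t$ is a local equation for the leg, and $\nu$ is zero or a Weyl conjugate of $\theta$.

The stratum $\nu=\theta$ is open, and lies over the big cell of the flag variety. The line bundle attached to $\chi$ is $N$-equivariantly trivial on the big cell, so $h_{\theta,\chi}$ vanishes on this stratum. It therefore suffices to show that every other stratum contributes zero to $\beta_!$.

We first describe these contributions. On the stratum $\nu$, the map $\beta$ factors through the stack of $B$-bundles whose $T$-bundle is identified with the modification of type $\nu$ of the trivial one. We show that the pushforward to this stack vanishes at each geometric point.

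Write $\psi=\psi_0\circ v$, where $\psi_0$ is a nontrivial character of $F$ and $v:N\to\mathbb G_a$ is a homomorphism. Over $E$ we have $v=\sum v_\alpha$, for suitable coordinates $v_\alpha$ on the simple root groups. Let $B_e$ be the sheaf of functions on the curve with poles only at $x$. The fundamental exact sequence
$$0\to F\to B_e\to\BdR/\BdR^+\to0$$
and the character $\psi_0$ define a multiplicative local system $\cL$ on $\BdR/\BdR^+$. On the line $\mathbb A^1=t^{-1}\BdR^+/\BdR^+$ we have
\begin{equation}\label{eq:acyclic}
R\Gamma_c(\mathbb A^1,\cL)=0.
\end{equation}
Indeed, the preimage of this line in $B_e$ is the Banach--Colmez space of $\OO(1)$. This is an open disc, and $F$ acts trivially on its cohomology.

Induction along a central series gives $N(F)\backslash N(B_e)=L^+N\backslash LN$. Given a $B$-bundle as above, trivialize it away from $x$ and on the formal disc at $x$. We may choose the two trivializations to differ by an element $g\in LN\cdot t^\nu$. The stalk in question is then the compactly supported cohomology of $L^+N\backslash LN$ with coefficients in the complex
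$$n\longmapsto\cL(v(n))\otimes S_\theta(ng).$$

Suppose that $\nu$ is not dominant, and choose a simple root $\alpha$ with $\langle\alpha,\nu\rangle<0$. The group $gL^+N_\alpha g^{-1}$ acts on the right. It preserves the second factor, and translates $v(n)$ through $t^{\langle\alpha,\nu\rangle}\BdR^+/\BdR^+$. So the stalk, viewed as a constant complex on this group, is isomorphic to its tensor product with the pullback of $\cL$. That pullback is not constant, by \eqref{eq:acyclic} and the connectedness of $\BdR^+$. Hence the stalk is zero.

There remains the case $\nu=0\neq\theta$. We may take $g=1$. After inverting $n$, we must show that $S_\theta\otimes v^*\cL^{-1}$ has no compactly supported cohomology on $\Sigma=\Sigma^0\cap\Gr_{\leq\theta}$. Let $J$ be the set of simple roots whose coroots are conjugate to $\theta$.

The projection from $\Sigma^0$ to the Grassmannian of a standard Levi subgroup is a limit under a cocharacter, so it preserves $\Gr_{\leq\theta}$. Projecting to rank one shows that on $\Sigma$ we have $v_\alpha=0$ for $\alpha\notin J$, and $v_\alpha\in\mathbb A^1$ for $\alpha\in J$. Projecting to rank two shows that at most one $v_\alpha$ is nonzero at any point. This is clear in type $A_1\times A_1$. In type $A_2$, a unipotent matrix and its inverse both have at most simple poles, and the sum of their corner entries is $v_\alpha v_{\alpha'}$.

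Thus $v$ maps $\Sigma$ to $\mathbb A^1$, and the preimage of $\mathbb G_m$ is the disjoint union of the sets $\Sigma_\alpha=\{v_\alpha\neq0\}$ for $\alpha\in J$. Constant terms of Satake sheaves correspond to restriction of representations \cite[VI.7.13, VI.9.6]{FS}. For the torus this gives $R\Gamma_c(\Sigma,S_\theta)=V_\theta(0)$, the zero weight space in degree zero. For the Levi subgroup of $\alpha$ it gives two facts. The pushforward of $S_\theta|_{\Sigma_\alpha}$ is the constant complex $k[2]$ on $\mathbb G_m$. Moreover $H^0_c(\Sigma_\alpha,S_\theta)$ maps onto the zero weight line of the three dimensional representation generated by $V_\theta(\alpha^\vee)$. These lines span $V_\theta(0)$, which has dimension $|J|$.

It follows that the map
$$R\Gamma_c(\mathbb G_m,k^J[2])\to R\Gamma_c(\mathbb A^1,v_!S_\theta)=V_\theta(0)$$
is an isomorphism in degree zero. Its cone is the stalk of $v_!S_\theta$ at the origin, which is therefore $k^J[2]$. So $v_!S_\theta[-2]$ is a sheaf. It has no sections supported at the origin, since $H_c^{-2}(\Sigma,S_\theta)=0$. It therefore embeds in the constant sheaf $k^J$, and comparing stalks shows that it is constant. Now \eqref{eq:acyclic} finishes the proof.
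\end{proof}

\begin{thm}\label{thm:at}
The Atiyah class of $\cE$ is zero.
\end{thm}
\begin{proof}
By Lemma \ref{lem:cs}, the map $\cW'\to T_{\hg^\vee}\cW'(1)[2]$ induced by $\xi$ vanishes over $\Div_E$. As $l\nmid|Q|$, it vanishes over $\Div$. Hence $\alpha_{\cW'}=0$, and Theorem \ref{thm:leibniz} gives $\at_\cE*\cW'=\alpha_{\cE*\cW'}$.

Let $\epsilon:\cE*\cW'\to\cW'$ be the counit. Since $\LL$ is perfect, maps $\cE\to\LL[1]\otimes\cE$ are the same as maps $\cE*\cW'\to\LL[1]*\cW'$. The map corresponding to $\at_\cE$ is
$$(\LL[1]*\epsilon)\circ\alpha_{\cE*\cW'}=\alpha_{\cW'}\circ\epsilon=0,$$
where the first equality is the naturality of $\alpha$.
\end{proof}

For the second hypothesis we compare with a Levi subgroup.

\begin{prop}\label{prop:fiber}
Let $\sigma$ be an irreducible $k$-representation of $M(F)$ with irreducible parameter, lying over the component $\cc$. Suppose that every unramified twist of $\sigma$ is a quotient of $r_P\cW'$. Then $u$ is nonzero on the derived fiber at every semisimple point $y$ of $X$ over $\cc$.
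\end{prop}
\begin{proof}
Generators of $\Gamma$ embed $X$ in $\hG^m$. Choose a finite dimensional $\hG$-module $V\subset\OO(\hG^m)$ that generates the ideal of the closed orbit of $y$. Let $K$ be the Koszul complex of $V\to\OO$. We claim that
\begin{equation}\label{eq:claim}
(K\otimes V')*\cW'\neq0\quad\mbox{for every nonzero }V'\in\Rep(\hG).
\end{equation}

Grant this, and suppose that $u$ vanishes at $y$. The fiber of the algebra $\cE$ at $y$ is then zero. By equivariance, the pullback of $K^\vee\otimes K\otimes\cE$ to $X$ is zero. Its complex of sections is the colimit of $\RHom(K*\cW',(K\otimes V_1)*\cW')$ over the finite dimensional submodules $V_1\subset\OO(\hG)$. So for some $V_1$ containing $1$, the natural map $K*\cW'\to(K\otimes V_1)*\cW'$ is zero. Haboush's argument \cite[II.10]{J1} gives a Steinberg module $V'$ and a map $V_1\to\End(V')$ that takes $1$ to the identity. By adjunction the identity of $(K\otimes V')*\cW'$ is zero, which contradicts \eqref{eq:claim}.

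To prove the claim we use the constant term functor $\CT$. It is given by pullback from $\Bun_G$ to $\Bun_P$ followed by $!$-pushforward to $\Bun_M$ \cite{HHS}. The sum of the roots in the unipotent radical of $P$ defines a degree on $\Bun_M$. It also defines a grading on representations of $\hM$, which we normalize so that weight $d$ raises degrees by $d$.

Pull back the Hecke stack to $\Bun_P$, and stratify it by the degree of the induced reduction of the other bundle. On each stratum, the pushforward of a Satake sheaf to the Hecke stack of $M$ is its constant term. By base change, for $U\in\Rep((\LG)^I)$ the complex $\CT(T_U\cF)$ has a finite filtration with graded pieces $T_{U_d}\CT(\cF)$, up to shifts and Tate twists that are linear in the weights. The filtration is functorial in $I$ and $U$. (This is the usual filtration; compare \cite{BG}, \cite{Ha} and the proof of \cite[IX.7.2]{FS}.) The Tate twists amount to a fixed unramified twist of the parameters of $M$. By $(*)$ for the free group, applied to filtered objects, the filtration extends to $K\otimes V'$. Its graded pieces are given by the weight components of the restriction of $K\otimes V'$ to $[\hM^m/\hM]$.

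A $P$-reduction of the trivial bundle has degree at most zero, with equality only for the constant reductions. So $\CT(\cW')$ is supported in degrees $\leq0$, and in degree zero it is $r_P\cW'$, up to an unramified twist.

The map $V\to\OO(\hM^m)$ kills $V_d$ for $d\neq0$. So the top weight component of the restriction of $K\otimes V'$ is, up to shift,
$$K'=\Kos(V_0)\otimes\det(V_{>0})\otimes V'_{\mathrm{top}}.$$
In the corresponding degree only one graded piece contributes to $\CT((K\otimes V')*\cW')$. After absorbing the fixed twists into $K'$, this piece is $K'*r_P\cW'$.

Before twisting, $K'$ has nonzero fiber at every parameter of $M$ that is $\hG$-conjugate to $y$. By Lemma \ref{lem:ss}(3), we may therefore replace $\sigma$ by an unramified twist and assume that $K'$ has nonzero fiber at the parameter $\phi$ of $\sigma$. It remains to show that $K'*r_P\cW'\neq0$.

We work on the component containing $\phi$ of the stack of parameters for $M$. Let $K_\phi$ be the Koszul complex on generators of the maximal ideal of $\phi$ in the ring of invariant functions. Then $K_\phi*r_P\cW'$ is nonzero, because its top cohomology has $\sigma$ as a quotient. Since $\phi$ is irreducible, $K_\phi$ is supported on the closed substack $BS$, where $S$ is the centralizer of $\phi$.

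Let $\mathcal J$ be the fiber of the evaluation map $K'^\vee\otimes K'\to\OO$. By Lemma \ref{lem:ss}(2), evaluation has a section over $BS$, so $\mathcal J\to\OO$ vanishes there. Now $K_\phi$ is a finite extension of complexes pushed forward from $BS$. Hence $\mathcal J^{\otimes e}\otimes K_\phi\to K_\phi$ is zero for large $e$. If $K'*r_P\cW'$ were zero, this map would induce an isomorphism on $r_P\cW'$. That would force $K_\phi*r_P\cW'=0$, which is a contradiction.
\end{proof}

\section{The correspondence in families}\label{sec:main}

We can now compare the two sides. Let $\fZ$ be the center of the category of smooth $\Lambda[G(F)]$-modules. Fargues and Scholze construct a map $R\to\fZ$, which attaches a semisimple parameter to every irreducible representation over $k$ or $C$. It is compatible with twisting, central characters and parabolic induction \cite[I.9.6]{FS}. A component $\cc$ cuts out direct factors $\fZ_\cc$ and $\cW_\cc$.

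Let $\fZ^{\mathrm{st}}\subset\fZ$ be the subring of elements that act by the same scalar on any two irreducible $C$-representations with the same parameter. It contains the image of $R$. The definition refers only to parameters, and we make no claim about stable distributions.

\begin{thm}\label{thm:main}
There is a constant $l_0$, depending only on $\LG$, with the following property. Let $l\geq l_0$ be different from $p$. Let $\sigma$ be a generic irreducible $k$-representation of a standard Levi subgroup $M(F)$, and suppose that its parameter is irreducible as a parameter of $M$. Let $\cc$ be the component of $\Spec R$ containing this parameter. Then:
\begin{enumerate}
\item $R_\cc/lR_\cc$ acts faithfully on $\cW_\cc/l\cW_\cc$.
\item The map $R_\cc\to\fZ^{\mathrm{st}}_\cc$ is an isomorphism.
\item Every $C$-point of $\cc$ is the parameter of a generic irreducible representation. If this representation is unique for each point, then
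$$R_\cc\longrightarrow\End_{\Lambda[G(F)]}(\cW_\cc)$$
is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cW_0$ be the direct summand of $\cW_\cc$ of depth at most that of $\sigma$, and put $\cW'=\cW_0\otimes k$. Choose $X$ large enough to contain the points over $\cc$. The parabolic inductions of the unramified twists of $\sigma$ lie over $\cc$ and have the same depth as $\sigma$. By Frobenius reciprocity, each twist is a quotient of $r_P\cW'$. So Theorem \ref{thm:at} and Proposition \ref{prop:fiber} apply to $\cE$.

Since $X_\Lambda$ is flat, $R_\cc/lR_\cc$ embeds in $\OO(X)^{\hG}$. Suppose that a nonzero element $f$ of it kills $\cW'$. In $D(R_0)$, the map $R_0f\to R\Gamma(X,\cE)$ factors through
$$\RHom(\OO,\cE)=\RHom_{G(F)}(\cW',\cW').$$
This complex has no cohomology in negative degrees. So a map to it from the module $R_0f$ is determined by its effect on $H^0$, which here is zero. This contradicts Proposition \ref{prop:criterion}, and proves (1).

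As $\cW_0$ is torsion free, induction on $e$ now gives the following.
\begin{quote}
$(**)$ If $f\in R_\cc$ acts on $\cW_0$ as $l^e$ times an endomorphism, then $f\in l^eR_\cc$.
\end{quote}
Every irreducible component of $\cc$ meets the special fiber. Otherwise it would be open and closed, since the generic fiber is normal. As $R_\cc$ is reduced, it follows that $\bigcap l^eR_\cc=0$. Hence $R_\cc$ acts faithfully on $\cW_0$.

The representation $\cW_0\otimes C$ meets only finitely many Bernstein components. Let $\Omega$ be the union of their varieties of supercuspidal supports. The parameter map $\Omega\to\cc_C$ is finite, by compatibility with twisting and induction. It is dominant by faithfulness, and so it is surjective. Every point of $\Omega$ is the supercuspidal support of a generic irreducible representation. This proves the first assertion of (3).

Next, let $z$ be an endomorphism of $\cW_0$ that is given over $C$ by a regular function on $\Omega$, constant on the fibers of $\Omega\to\cc_C$. This map is finite and surjective, with normal target in characteristic zero. Taking normalized traces shows that $z$ comes from an element $f\in R_\cc\otimes C$. Since $z$ is defined over $\Lambda$, linear algebra gives $f\in R_\cc[1/l]$. By $(**)$ we have $f\in R_\cc$.

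Apply this to $z\in\fZ_\cc^{\mathrm{st}}$. The difference $z-f$ is constant on packets and vanishes on a member of each. So it kills every irreducible $C$-representation. It is therefore zero, because $\fZ$ embeds in the Bernstein center over $C$, which is reduced. This proves (2).

Finally, let $z$ be any endomorphism of $\cW_\cc$. By Bushnell and Henniart \cite{BH}, it is given over $C$ by a regular function on the generic Bernstein components. Under the uniqueness hypothesis these components inject into $\cc_C$, so their union is $\Omega$ and $\cW_\cc=\cW_0$. The function is then trivially constant on fibers, and so $z\in R_\cc$.
\end{proof}

\begin{cor}\label{cor:llif}
Let $l\geq l_0$ be different from $p$. Suppose that over $C$:
\begin{enumerate}
\item every irreducible parameter of a standard Levi subgroup $M$ is the parameter of a generic representation of $M(F)$, and
\item generic irreducible representations of $G(F)$ are determined by their parameters.
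\end{enumerate}
Then the Fargues--Scholze map induces isomorphisms
$$R\cong\fZ^{\mathrm{st}}\cong\End_{\Lambda[G(F)]}(\cW).$$
The first isomorphism requires only condition (1).
\end{cor}
\begin{proof}
It suffices to find a $\sigma$ for each component $\cc$. Let $\phi$ be an irreducible $k$-parameter of a Levi subgroup $M$, as in Lemma \ref{lem:ss}(3). By flatness it lifts to the integers of $C$. The lift is irreducible, because the varieties of parabolic subgroups are proper.

By (1), the lift is the parameter of a generic representation $\tilde\sigma$. Compatibility with induction and with central characters shows that $\tilde\sigma$ is supercuspidal with integral central character. It is therefore integral \cite[II.4.12]{V}. Twisted Jacquet functors are exact, so its reduction has a generic constituent $\sigma$. The parameter of $\sigma$ is $\phi$.
\end{proof}

\begin{rem}
The representation $\sigma$ always exists when the Levi subgroup attached to $\cc$ is a product of a torus and general linear groups, since there the correspondence of \cite{FS} is the usual one. For these components, parts (1) and (2) of the theorem hold unconditionally for every quasi-split $G$ in every residue characteristic. The hypotheses of the corollary hold for odd special orthogonal and unitary groups over $p$-adic fields, by \cite{DvHKZ} and \cite{DHKM3}, which rest on the endoscopic classification.

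When the isomorphism in (3) holds, any $\Lambda$-algebra map $R_\cc\to A$ gives the family $\cW_\cc\otimes_{R_\cc}A$ of representations over $A$. In particular, every $A$-valued parameter lying over $\cc$ gives such a family. This is the analogue for $G$ of the passage from deformations of $\rho$ to deformations of $\pi$ in \cite{H}.
\end{rem}

\end{document}
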